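\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\algef}{{\sc Ration-EF}}

\newtheorem{Def}{Definition}[section]
\newtheorem{Exm}{Example}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\title{Tight Bounds for Envy-Free Pricing with\\ Multi-Unit Demands and Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts prices for indivisible items in limited supply, and must give each of $n$ buyers a bundle that she likes best at those prices. We allow arbitrary valuations, and describe a market by two parameters: no buyer has use for more than $\Delta$ items, and every item has at least $B$ copies. We give a randomized polynomial time algorithm, using demand and value queries, that finds a feasible and exactly envy-free solution. Its revenue is within a factor $O(\Delta^{1/B}+\log(n\Delta))$ of the optimal social welfare, and its welfare is within a factor $O(\Delta^{1/B})$. Both bounds are tight for all $\Delta$ and $B$. For $\Delta\ge 2^B$ it is also NP-hard to approximate the best envy-free revenue within any factor below $\lfloor\Delta^{1/B}\rfloor$.

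In particular, we obtain an $O(\Delta+\log n)$-approximation for sharp multi-unit demands with unrestricted values, where the best known ratio was the number of items. The logarithmic guarantee for unit-demand buyers thus extends to all buyers who want $O(\log n)$ items, whatever complementarities they have.\\\\
\textbf{Keywords:} Envy-free Pricing, Revenue Maximization, Limited Supply, Sharp Demand, Lov\'asz Local Lemma
\end{abstract}

\section{Introduction}

An advertiser who books a video needs several slots at once. A shipper needs every link of some route, and a cloud customer needs a machine together with storage and bandwidth. In each case the buyer wants a few items, would accept many different combinations, and gains little from an incomplete one. The seller owns a limited number of copies of each item and posts one price per item.

Such markets often have no competitive equilibrium. Guruswami et al.~\cite{GHKKKM05} therefore studied {\em envy-free pricing}, in which every buyer must receive a utility-maximizing bundle but items may be left unsold. They gave an $O(\log n)$-approximation to the maximum revenue for $n$ unit-demand buyers. A logarithmic approximation is also known for arbitrary valuations when supply is unlimited~\cite{BBM08}. When supply is limited and items are complements, positive results have needed special structure. Cheung and Swamy~\cite{CS08} handle single-minded buyers, each of whom accepts only one bundle. Chen, Deng, Goldberg and Zhang~\cite{CDGZ12} introduced {\em sharp} multi-unit demands, where buyer $i$ wants exactly $d_i$ items. They solve the problem exactly when the $d_i$ are bounded by a constant and the matrix of values has rank one, $v_{ij}=v_iq_j$.

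Without the rank-one assumption, the best ratio we know of for sharp demands is $m$, the number of items~\cite{BFM13}. This is so even if every buyer wants just two items. There is also a general obstacle: envy-free item prices may lose a factor $\Omega(m)$ of the optimal welfare~\cite{FGL13,FGL15}, and the optimal welfare is the benchmark used by the approximation algorithms above.

We determine how much is lost, for arbitrary valuations, in terms of the size of the demands and the size of the supply. Suppose that no buyer has use for more than $\Delta$ items, and that every item has at least $B$ copies. One may always take $\Delta=m$ and $B=1$. Let $\OPT$ be the maximum welfare of any feasible allocation. It is an upper bound on the revenue of every envy-free solution.

\medskip
\noindent\textbf{Theorem 1.} \textit{Every market has an envy-free solution with revenue at least $\OPT/O(\Delta^{1/B}+\log(n\Delta))$ and welfare at least $\OPT/O(\Delta^{1/B})$. Such a solution can be computed in expected polynomial time with demand and value queries.}

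\medskip
The prices are ordinary anonymous item prices. Neither envy-freeness nor the supply constraints are relaxed. For unit supply the ratio is $O(\Delta+\log n)$, and this covers sharp demands with any values $v_{ij}$. For valuations with no restriction at all, a supply of $B\ge \log m/\log\log(nm)$ copies already gives the ratio $O(\log(nm))$ that was known for unlimited supply. The theorem also applies to capacitated networks in which each buyer accepts any path between her two terminals; there a demand query is a shortest path computation.

\medskip
\noindent\textbf{Theorem 2.} \textit{For all $\Delta$, $B$ and $n\ge 2B$, neither bound in Theorem 1 can be improved by more than a constant factor. Further, for all fixed $B$ and $\Delta\ge 2^B$, it is NP-hard to approximate the maximum revenue, or the maximum welfare, of an envy-free solution within any constant factor smaller than $\lfloor\Delta^{1/B}\rfloor$.}

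\medskip
The logarithmic term is a computational barrier too. Unit-demand pricing has no $\log^{1-\epsilon}n$ approximation unless NP has quasi-polynomial time algorithms~\cite{CCKK12}. So Theorem 1 is nearly optimal even when an algorithm is compared only with the best envy-free revenue. Table~\ref{tab} compares it with earlier bounds.

\begin{table}[h]
\small
\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
Buyers & Supply & Previous ratio & This paper\\ \hline
Unit demand & limited & $O(\log n)$~\cite{GHKKKM05} & $O(\log n)$\\ \hline
Sharp demand $d_i\le\Delta$, general $v_{ij}$ & unit & $m$~\cite{BFM13} & $O(\Delta+\log n)$\\ \hline
Single-minded, at most $\Delta$ items & in $[B,s_{\max}]$ & $O(\Delta\log s_{\max})$~\cite{CS08} & $O(\Delta^{1/B}+\log s_{\max})$\\ \hline
Arbitrary & unlimited & $O(\log(nm))$~\cite{BBM08} & $O(\log(nm))$\\ \hline
Arbitrary, at most $\Delta$ items & at least $B$ & --- & $O(\Delta^{1/B}+\log(n\Delta))$\\ \hline
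\end{tabular}
\caption{Approximation ratios for envy-free revenue. The third row is Proposition~\ref{prop-list}.}\label{tab}
\end{center}
\end{table}

Two features separate this problem from the corresponding welfare maximization problem.

\begin{itemize}
\item Buyers cannot be turned away. Most rounding algorithms for packing problems resolve a conflict by dropping a buyer. Here a buyer with positive utility must be served, and with a favorite bundle. A single dropped buyer makes the solution invalid.
\item There are two sources of loss. Conflicts between bundles cost a factor $\Delta^{1/B}$, and the spread of values costs a logarithm. Known reductions from revenue to welfare multiply the two losses~\cite{CS08,EFS10}. We show that they only add.
\end{itemize}

\paragraph{Our Techniques.}
We compute prices for a smaller market. We divide every supply by $\alpha=\Theta(\Delta^{1/B})$, solve the configuration linear program, and post its dual prices. At these prices each buyer has a distribution over favorite bundles, and the expected demand for each item is at most a $1/\alpha$ fraction of its true supply. Independent sampling may still produce many conflicts. But each buyer is unlikely to be in one, and the Lov\'asz Local Lemma then removes all conflicts without dropping anybody. The resampling algorithm of Moser and Tardos keeps almost all of the fractional revenue.

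The additive bound comes from a dichotomy. If shrinking the supply destroys most of the welfare, then the dual prices are high, and they alone earn $\Omega(\OPT/\alpha)$. Otherwise we have lost only a constant factor, and a reserve price extracts a logarithmic fraction of what remains.

\subsection{Related Work}

The closest work is that of Cheung and Swamy~\cite{CS08}. For single-minded buyers, they turn an LP-based $\rho$-approximation for welfare into an $O(\rho\log s_{\max})$-approximation for envy-free revenue, where $s_{\max}$ is the largest supply. The idea of posting the dual prices of a program with lowered capacities is theirs. In their setting, a buyer with positive utility is integral in the optimal solution of the program, so serving her is not an issue. Elbassioni, Fouz and Swamy~\cite{EFS10} extend the approach to general valuations, but give up envy-freeness. Scaling the configuration program before rounding it also appears in the mechanisms of Lavi and Swamy~\cite{LS11}. Our use of reserve prices follows~\cite{GHKKKM05}.

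Other work changes the solution concept. Feldman, Gravin and Lucier~\cite{FGL13} let the seller package the items into indivisible bundles, and obtain half of the optimal welfare and a logarithmic fraction of it as revenue. Nguyen, Peivandi and Vohra~\cite{NPV16} keep item prices and exceed each supply by at most $\Delta-1$. Their violation can be absorbed when $B\ge\Delta$, but not when supply is small.

Our rounding step is an application of known tools. The Local Lemma~\cite{EL75} was used to find independent transversals by Alon~\cite{A88}, and Haxell's matching theorem~\cite{H95} gives sharper constants for unit supply. Resampling for problems with assignment and packing constraints, and the distribution of its output, are studied in~\cite{MT10,HSS11,HS19}. What is new here is that this kind of rounding, applied at the right prices, gives exact envy-freeness, and that the resulting bounds are optimal.

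On the side of hardness, Briest~\cite{B08} and Chalermsook et al.~\cite{CCKK12,CLN13} treat unlimited supply. Bil\`o, Flammini and Monaco~\cite{BFM13} rule out an $O(m^{1-\epsilon})$-approximation for unbounded sharp demands with rank-one values, unless $\mathrm{P}=\mathrm{NP}$. So the exponent of $\Delta$ in our ratio cannot be lowered even in that model. For constant $\Delta$ and unit supply, hardness $\Omega(\Delta/\log\Delta)$ follows from set packing~\cite{HSS06}. Our reduction gives the factor $\Delta$ there, covers every $B$, and does not use the PCP theorem.

\section{Preliminaries}

\subsection{Settings and Definitions}

A market has a set $M$ of $m$ items and a set $N$ of $n$ buyers. Item $j$ has an integer supply $s_j\ge B\ge 1$. A buyer takes at most one copy of each item. Buyer $i$ has a valuation $v_i:2^M\to\mathbb{Q}_{\ge0}$ with $v_i(\emptyset)=0$, which need not be monotone.

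\begin{Def}[Bounded demand]
Buyer $i$ has {\em demand at most $\Delta$} if every $S\subseteq M$ has a subset $T$ with $|T|\le\Delta$ and $v_i(T)\ge v_i(S)$.
\end{Def}

Throughout, every buyer has demand at most $\Delta$. An allocation $\mathbf X=(X_1,\dots,X_n)$ is {\em feasible} if each item $j$ lies in at most $s_j$ of the sets $X_i$. Its welfare is $\sw(\mathbf X)=\sum_i v_i(X_i)$, and $\OPT$ is the maximum welfare of a feasible allocation. For prices $\mathbf p\in[0,\infty]^M$ we write $p(S)=\sum_{j\in S}p_j$. The {\em utility} of $S$ for buyer $i$ is $v_i(S)-p(S)$.

\begin{Def}[Envy-free solution]
A pair $(\mathbf p,\mathbf X)$ is an {\em envy-free solution} if $\mathbf X$ is feasible and
\[
v_i(X_i)-p(X_i)\ \ge\ v_i(S)-p(S)\qquad\text{for all } i\in N \text{ and } S\subseteq M .
\]
Its revenue is $\rev(\mathbf p,\mathbf X)=\sum_i p(X_i)$.
\end{Def}

Taking $S=\emptyset$ shows that $\rev(\mathbf p,\mathbf X)\le\sw(\mathbf X)\le\OPT$.

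A {\em value query} returns $v_i(S)$. A {\em demand query} takes nonnegative prices and returns a set of at most $\Delta$ items that maximizes the utility of buyer $i$. Running times are measured in terms of $n$, $m$ and the bit lengths of the values and supplies.

In the sharp demand model, $v_i(S)=\sum_{j\in S}v_{ij}$ if $|S|=d_i$, and $v_i(S)=0$ otherwise. A demand query is answered by taking the $d_i$ items with the largest $v_{ij}-p_j$ and comparing with the empty set. Queries are also easy when the valuation is {\em given by a list} of nonempty bundles with values, meaning that $v_i(S)$ is the largest value of a listed subset of $S$, or $0$ if there is none.

\subsection{Examples}

The following examples prove the first part of Theorem 2. The first one is standard. Let $H_k=1+\frac12+\dots+\frac1k$.

\begin{Exm}[A logarithmic loss in revenue]\label{ex-log}
There is one item with supply $\max\{n,B\}$, and buyer $i$ values it at $1/i$. Then $\OPT=H_n$, and no price earns more than $1$. Alternatively, there are $\Delta$ items and one buyer with $v(S)=H_{|S|}$. If she buys $k$ items then each costs at most $1/k$, since otherwise she would drop it. So the revenue is at most $1$, while $\OPT=H_\Delta$.
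\end{Exm}

\begin{Exm}[The grid market]\label{ex-grid}
Fix an integer $K\ge1$ and $0<\theta\le1$. The items are the points of the grid $\{1,\dots,K\}^B$, each with supply $B$. A {\em slice in direction $t$} is the set of points whose $t$th coordinate has a given value. There are $2B$ buyers, with valuations given by lists. Each of $B$ {\em large buyers} values the whole grid at $K$. For $t=1,\dots,B$, {\em blocker} $t$ values each slice in direction $t$ at $1+\theta$. All demands are at most $K^B$.
\end{Exm}

For $B=1$ this is an example of~\cite{FGL13}. It can then also be written as a sharp demand market with identical items.

\begin{Lem}\label{lem-grid}
Suppose that a large buyer receives the whole grid in an envy-free solution. Then every blocker has utility at least $\theta$, and some blocker receives no slice in her direction.
\end{Lem}

\begin{proof}
The grid costs at most $K$. The $K$ slices in direction $t$ partition it, so one of them costs at most $1$ and offers blocker $t$ utility at least $\theta$. Now suppose that every blocker receives a slice in her direction. These $B$ slices have a common point. That item is given to $B$ blockers and to a large buyer, which exceeds its supply.
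\end{proof}

In the grid market a blocker gets positive utility only from a slice in her direction. So no envy-free solution gives the grid to a large buyer, and its welfare is at most $B(1+\theta)$. Serving the large buyers shows that $\OPT\ge BK$. With $K=\lfloor\Delta^{1/B}\rfloor$, welfare and revenue both lose a factor $\Omega(\Delta^{1/B})$. We can pad any of the three markets with buyers of zero value, and $\max\{H_n,H_\Delta,K\}=\Omega(\Delta^{1/B}+\log(n\Delta))$. This gives the first part of Theorem 2.

\subsection{Properties}

Let $\mathcal S_i$ be the family of sets $S$ with $|S|\le\Delta$ and $v_i(S)>0$. For a scaling factor $\alpha\ge1$ and a reserve price $r\ge0$, let $\LP(r)$ be the following program.
\[
\begin{array}{rll}
\max & \sum_{i}\sum_{S\in\mathcal S_i}\big(v_i(S)-r|S|\big)\,x_{iS}\\[3pt]
\text{s.t.} & \sum_{S}x_{iS}\le1 & \forall\, i\in N\\[3pt]
& \sum_i\sum_{S\ni j}x_{iS}\le s_j/\alpha & \forall\, j\in M\\[3pt]
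& x\ge0
\end{array}
\]
Its dual is
\[
\begin{array}{rll}
\min & \sum_i u_i+\frac1\alpha\sum_j s_j\pi_j\\[3pt]
\text{s.t.} & u_i+\sum_{j\in S}(\pi_j+r)\ge v_i(S) & \forall\, i\in N,\ S\in\mathcal S_i\\[3pt]
& u,\pi\ge0 .
\end{array}
\]
Demand queries at the prices $\pi_j+r$ give a separation oracle for the dual. Hence the ellipsoid method finds, in polynomial time, an optimal dual solution $(u,\pi)$ and an optimal primal solution $x$ of polynomial support (see~\cite{BN09}). We fix such solutions for each $r$ that we consider. Let $g(r)$ be the optimal value, and define
\[
p_j=\pi_j+r,\qquad k(r)=\sum_{i,S}|S|\,x_{iS},\qquad R(r)=\sum_{i,S}p(S)\,x_{iS}.
\]
Thus $k(r)\le n\Delta$ is the fractional number of copies sold, and $R(r)$ is the fractional revenue. By complementary slackness and strong duality,
\begin{equation}\label{eq-R}
R(r)=\frac1\alpha\sum_j s_j\pi_j+r\,k(r),\qquad\qquad \sum_i u_i+R(r)=g(r)+r\,k(r).
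\end{equation}

\begin{Def}[Faithful allocation]
An allocation $\mathbf X$ is {\em faithful to $x$} if, for every buyer $i$, either $x_{iX_i}>0$, or $X_i=\emptyset$ and $\sum_S x_{iS}<1$.
\end{Def}

\begin{Lem}\label{lem-faithful}
If $\mathbf X$ is feasible and faithful to the optimal solution $x$ of $\LP(r)$, then $(\mathbf p,\mathbf X)$ is envy-free, and $\sw(\mathbf X)=\sum_i u_i+\rev(\mathbf p,\mathbf X)$.
\end{Lem}

\begin{proof}
We first claim that no set gives buyer $i$ utility more than $u_i$. For sets in $\mathcal S_i$ this is dual feasibility. Sets of value $0$ have utility at most $0\le u_i$. Any other set has a subset in $\mathcal S_i$ with no smaller value and no larger price.

Next, $X_i$ gives her utility exactly $u_i$, by complementary slackness. Indeed, if $x_{iX_i}>0$ then the dual constraint for $X_i$ is tight, and if $\sum_S x_{iS}<1$ then $u_i=0$. Both statements follow.
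\end{proof}

\section{Computation of Envy-Free Pricing}

In this section we prove Theorem 1, in the following more precise form.

\begin{Thm}\label{thm-main}
For every $\epsilon>0$ there are a constant $c$ and a randomized algorithm with the following property. Given a market with demands at most $\Delta$ and supplies at least $B$, the algorithm runs in expected polynomial time and always outputs an envy-free solution $(\mathbf p,\mathbf X)$ with
\[
\rev(\mathbf p,\mathbf X)\ge\frac{\OPT}{(1+\epsilon)\ln(n\Delta)+c\,\Delta^{1/B}}
\qquad\text{and}\qquad
\sw(\mathbf X)\ge\frac{\OPT}{c\,\Delta^{1/B}} .
\]
\end{Thm}

For constant $\Delta$, Example~\ref{ex-log} shows that even the coefficient of the logarithm is optimal up to $\epsilon$.

Fix a rational constant $\eta\in(0,\frac14]$ with $(1+\eta)/(1-2\eta)^2\le1+\epsilon$, and set
\[
\alpha=6\left\lceil(4\Delta/\eta)^{1/B}\right\rceil .
\]
Then $\alpha=O(\Delta^{1/B})$, $\alpha>6$, and
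\begin{equation}\label{eq-alpha}
\Delta\,(6/\alpha)^B\le\eta/4 .
\end{equation}
We first show how to find an allocation when the prices are known, then how to choose the prices. The algorithm appears in Section~\ref{sec-alg}.

\subsection{Finding an Allocation for Given Prices}

By Lemma~\ref{lem-faithful}, we need a feasible allocation that is faithful to $x$. We use the following theorem.

\begin{Thm}[Moser and Tardos~\cite{MT10}]\label{thm-MT}
Let $\mathcal E$ be a finite family of events, each determined by a subset of a finite collection of independent random variables. Write $E\sim F$ if $E\ne F$ and the two events share a variable. Suppose that $y:\mathcal E\to(0,1)$ satisfies
\[
\Pr[E]\le y(E)\prod_{F\sim E}\big(1-y(F)\big)\qquad\text{for all }E\in\mathcal E .
\]
Sample all the variables. While some event in $\mathcal E$ holds, choose one by any fixed rule and resample its variables. Then each $E$ is resampled at most $y(E)/(1-y(E))$ times in expectation.
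\end{Thm}

To {\em draw} a bundle for buyer $i$ is to choose $S\in\mathcal S_i$ with probability $x_{iS}$, and $\emptyset$ with the remaining probability.

\begin{center}
\small\fbox{\parbox{6in}{
{\sc Allocate}$(x)$: Input a feasible solution $x$ of $\LP(r)$
\begin{enumerate}
\item Draw $X_i$ independently for every buyer $i$.
\item While some item $j$ lies in more than $s_j$ of the sets $X_i$
\begin{itemize}
\item Take the first such item, and the first $s_j+1$ buyers whose sets contain it.
\item Draw new bundles for these buyers.
\end{itemize}
\item Return $\mathbf X$.
\end{enumerate}}}
\end{center}

\begin{Lem}\label{lem-round}
{\sc Allocate}$(x)$ performs at most $n$ iterations in expectation. Its output is feasible and faithful to $x$, and
\[
\Pr[X_i=S]\ge(1-\eta)\,x_{iS}\qquad\text{for all }i\in N\text{ and }S\in\mathcal S_i .
\]
\end{Lem}

\begin{proof}
The output is feasible by the stopping rule. It is faithful because each $X_i$ is the result of a draw.

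A {\em conflict} is a set $E$ of pairs $(i,S)$, with distinct buyers and with $x_{iS}>0$, for which some item $j$ lies in all the bundles and $|E|=s_j+1$. We identify $E$ with the event that $X_i=S$ for all $(i,S)\in E$. An allocation of drawn bundles is feasible exactly when no conflict holds. So {\sc Allocate} is the process of Theorem~\ref{thm-MT}, with one variable for each buyer. Put
\[
y(E)=2^{|E|}\Pr[E]=2^{|E|}\prod_{(i,S)\in E}x_{iS}.
\]

Fix a pair $(i,S)$. A conflict that contains it is obtained by choosing an item $j\in S$ and an unordered set of $s_j$ further pairs whose bundles contain $j$. The pairs whose bundles contain $j$ have total weight at most $s_j/\alpha$. Hence
\begin{equation}\label{eq-mass}
\sum_{E\ni(i,S)}y(E)\ \le\ x_{iS}\sum_{j\in S}2^{s_j+1}\frac{(s_j/\alpha)^{s_j}}{s_j!}
\ \le\ 2x_{iS}\sum_{j\in S}\Big(\frac{2e}{\alpha}\Big)^{s_j}\ \le\ \frac\eta2\,x_{iS}.
\end{equation}
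The second inequality uses $s^s/s!\le e^s$. The third uses $2e<6<\alpha$, $s_j\ge B$, $|S|\le\Delta$ and~\eqref{eq-alpha}.

Summing~\eqref{eq-mass} over $S$, the conflicts that involve any one buyer have total $y$-value at most $\eta/2\le1/2$. In particular $0<y(E)\le1/2$ for every $E$. Each $F\sim E$ involves one of the $|E|$ buyers of $E$, so
\[
\prod_{F\sim E}\big(1-y(F)\big)\ \ge\prod_{i\text{ in }E}\Big(1-\sum_{F\text{ involving }i}y(F)\Big)\ \ge\ 2^{-|E|}.
\]
This is the hypothesis of Theorem~\ref{thm-MT}. Each conflict $E$ is therefore resampled at most $2y(E)$ times in expectation, and the expected number of iterations is at most $\eta n$.

Finally, suppose that buyer $i$ draws $S$ in step~1 and is redrawn later. At her first redraw she still holds $S$, so the conflict being resampled contains $(i,S)$. By~\eqref{eq-mass}, this has probability at most $\sum_{E\ni(i,S)}2y(E)\le\eta\,x_{iS}$. So with probability at least $(1-\eta)x_{iS}$ she draws $S$ in step~1 and keeps it.
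\end{proof}

There may be exponentially many conflicts, but the procedure never lists them, and each iteration takes polynomial time. Lemmas~\ref{lem-faithful} and~\ref{lem-round} show that, for every $r$, it yields an envy-free solution with expected revenue at least $(1-\eta)R(r)$.

\subsection{Candidate Prices}

It remains to find $r$ for which $R(r)$ is large. The first lemma says that whatever welfare is lost by shrinking the supply shows up in the prices.

\begin{Lem}\label{lem-scarce}
We have $\OPT\le\alpha\,g(0)$ and $\OPT\le g(0)+\alpha\,R(0)$.
\end{Lem}

\begin{proof}
Let $(O_1,\dots,O_n)$ be an optimal allocation. By discarding items, we may assume that each $O_i$ is empty or belongs to $\mathcal S_i$. Giving weight $1/\alpha$ to each nonempty $O_i$ is feasible for $\LP(0)$, which proves the first inequality. For the second, let $(u,\pi)$ be the dual solution of $\LP(0)$. Then
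\[
\OPT\le\sum_i\Big(u_i+\sum_{j\in O_i}\pi_j\Big)\le\sum_i u_i+\sum_j s_j\pi_j\le g(0)+\alpha R(0),
\]
where the last step uses~\eqref{eq-R} with $r=0$.
\end{proof}

If $g(0)=0$ then all values are zero, and the empty allocation at zero prices is optimal. Assume from now on that $g(0)>0$. Define
\[
r_t=(1+\eta)^t\,\frac{\eta\,g(0)}{n\Delta}\qquad(t=0,1,2,\dots),
\]
and let $T$ be the first index with $g(r_T)<\eta\,g(0)$. The {\em candidate reserves} are $0,r_0,\dots,r_{T-1}$. Let $R^*$ be the largest value of $R(r)$ over the candidates.

\begin{Lem}\label{lem-reserve}
Let $L=\ln(\alpha n\Delta/\eta)$. Then
\[
1\le T\le1+\frac{L}{\ln(1+\eta)}\qquad\text{and}\qquad g(0)\le\frac{\eta+(1+\eta)L}{1-2\eta}\,R^* .
\]
\end{Lem}

\begin{proof}
The feasible region of $\LP(r)$ does not depend on $r$. Evaluating the optimal solution for $r$ at another reserve $r'\ge0$ gives
\begin{equation}\label{eq-convex}
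g(r')\ge g(r)-(r'-r)\,k(r).
\end{equation}
In particular $g(r_0)\ge g(0)-r_0n\Delta=(1-\eta)g(0)$, so $T\ge1$.

Let $t<T$. As $g(r_t)>0$, some buyer or item constraint is tight in the optimal solution; otherwise we could scale the solution up. Either case gives $k(r_t)\ge1/\alpha$. Taking $r'=0$ in~\eqref{eq-convex}, we get $g(0)\ge r_tk(r_t)\ge r_t/\alpha$. That is, $(1+\eta)^t\le\alpha n\Delta/\eta$, which proves the upper bound on $T$.

By~\eqref{eq-convex} and~\eqref{eq-R}, for each $t<T$,
\[
g(r_t)-g(r_{t+1})\le\eta\,r_tk(r_t)\le\eta\,R(r_t)\le\eta R^*.
\]
Summing over $t$ gives $(1-2\eta)g(0)\le g(r_0)-g(r_T)\le\eta TR^*$. Since $\ln(1+\eta)\ge\eta/(1+\eta)$, we have $\eta T\le\eta+(1+\eta)L$, and the lemma follows.
\end{proof}

\subsection{Algorithm}\label{sec-alg}

The algorithm, \algef, has two stages. The first is deterministic and fixes the prices. The second finds the allocation.

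\begin{center}
\small\fbox{\parbox{6in}{
\algef\ {\sc stage 1.}
\begin{enumerate}
\item Solve $\LP(0)$ and its dual.
\item For $t=0,1,2,\dots$, solve $\LP(r_t)$ and its dual, until $g(r_t)<\eta\,g(0)$.
\item Let $r^*$ be a candidate reserve with $R(r^*)=R^*$. Let $x$ and $(u,\pi)$ be its solutions.
\item Set $p_j\leftarrow\pi_j+r^*$ for every item $j$.
\end{enumerate}
\algef\ {\sc stage 2.}
\begin{enumerate}
\setcounter{enumi}{4}
\item Repeat $\mathbf X\leftarrow{}${\sc Allocate}$(x)$ until $\rev(\mathbf p,\mathbf X)\ge(1-2\eta)R^*$.
\item Output $(\mathbf p,\mathbf X)$.
\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The output is envy-free by Lemmas~\ref{lem-faithful} and~\ref{lem-round}.

{\em Revenue.} By Lemmas~\ref{lem-scarce} and~\ref{lem-reserve}, $\OPT\le\Lambda R^*$, where
\[
\Lambda=\alpha+\frac{\eta+(1+\eta)L}{1-2\eta}.
\]
The revenue is thus at least $(1-2\eta)\OPT/\Lambda$. We have $L=\ln(n\Delta)+\ln(\alpha/\eta)$, and $\eta$ is a constant. So
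\[
\frac{\Lambda}{1-2\eta}\le\frac{1+\eta}{(1-2\eta)^2}\ln(n\Delta)+O(\alpha)\le(1+\epsilon)\ln(n\Delta)+O(\Delta^{1/B}).
\]

{\em Welfare.} Every candidate reserve satisfies $g(r)\ge\eta\,g(0)$. By Lemma~\ref{lem-faithful}, equation~\eqref{eq-R} and Lemma~\ref{lem-scarce},
\[
\sw(\mathbf X)\ge\sum_i u_i+(1-2\eta)R^*\ge(1-2\eta)\,g(r^*)\ge\frac{(1-2\eta)\,\eta}{\alpha}\,\OPT .
\]

{\em Running time.} Stage 1 solves $O(\log(n\Delta))$ linear programs, by Lemma~\ref{lem-reserve}. Let $Z$ be the revenue of one call of {\sc Allocate}. We have $0\le Z\le\OPT$ and $\mathbb E[Z]\ge(1-\eta)R^*$. If $q$ is the probability that the call passes the test in step~5, then $\mathbb E[Z]\le(1-2\eta)R^*+q\cdot\OPT$. Hence $q\ge\eta R^*/\OPT\ge\eta/\Lambda$. The calls are independent, so their expected number is at most $\Lambda/\eta$. Each takes expected polynomial time by Lemma~\ref{lem-round}.
\end{proof}

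\subsection{Buyers with Few Acceptable Bundles}

When each buyer accepts only a few bundles, the logarithm need not depend on $n$. Here we replace the reserve prices by successive halvings of the supply, in the spirit of~\cite{CS08}. Single-minded buyers are the case $\ell=1$ below.

\begin{Prop}\label{prop-list}
Suppose that each valuation is given by a list of at most $\ell$ bundles, each of size at most $\Delta$, and that all supplies lie in $[B,s_{\max}]$. Then an envy-free solution with revenue at least $\OPT/O(\Delta^{1/B}+\log(\ell s_{\max}))$ can be found in expected polynomial time.
\end{Prop}

\begin{proof}
Take $\eta=1/4$, and let $\mathcal S_i$ consist only of the listed bundles of positive value. Every set of positive value contains such a bundle of the same value, so Lemmas~\ref{lem-faithful} and~\ref{lem-scarce} remain valid.

Let $h=\lceil\log_2(\ell s_{\max})\rceil$. For $t=0,\dots,h$, solve $\LP(0)$ with $2^t\alpha$ in place of $\alpha$. Let $f_t$ be its value and $R_t$ its fractional revenue. The optimal dual solution for $t+1$ is feasible for $t$, where it has value $f_{t+1}+R_{t+1}$. So $f_t\le f_{t+1}+R_{t+1}$.

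For $t=h$, every buyer satisfies $\sum_Sx_{iS}\le\ell s_{\max}/(2^h\alpha)<1$. Hence $u=0$ and $f_h=R_h$. By Lemma~\ref{lem-scarce},
\[
\OPT\le f_0+\alpha R_0\le(\alpha+h+1)\max_tR_t .
\]
Lemma~\ref{lem-round} applies to each of these solutions, since the item constraints have only become tighter. Running stage~2 on the one with the largest $R_t$ proves the claim.
\end{proof}

\section{Proof of Hardness}

We now prove the second part of Theorem 2. It follows from the next theorem with $K=\lfloor\Delta^{1/B}\rfloor$, because revenue never exceeds welfare.

\begin{Thm}\label{thm-hard}
Fix integers $B\ge1$ and $K\ge2$, and a rational $\epsilon\in(0,1]$. Consider markets in which every supply equals $B$ and every valuation is given by a list of bundles of size at most $K^B$. It is NP-hard to distinguish between the following cases:
\begin{itemize}
\item some envy-free solution has revenue at least $BK$;
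\item every envy-free solution has welfare at most $(1+\epsilon)B$.
\end{itemize}
\end{Thm}

The idea is to offer the blockers of Example~\ref{ex-grid} a way out of the grid, which they can use only if an NP-complete problem has a solution.

\begin{proof}
We reduce from three-dimensional matching~\cite{K72}. We are given disjoint sets $U,V,W$ of size $q$ and a family of triples in $U\times V\times W$. The question is whether some $q$ of the triples are pairwise disjoint. Put
\[
Q=B\big(q+2q(B-1)\big)\qquad\text{and}\qquad\theta=\frac{\epsilon B}{B+2Q}.
\]

Start with the grid market for $K$ and $\theta$. Add an item $z$, and add the bundle $\{z\}$ with value $2\theta$ to the list of every blocker. Then add $B$ disjoint copies of the following gadget.
\begin{itemize}
\item There is an item for each element of $V\cup W$.
\item For each $a\in U$ there is a {\em matching buyer}. Her list consists of $\{z\}$ and all pairs $\{b,c\}$ such that $(a,b,c)$ is a triple.
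\item For each item $j$ of the gadget there are $B-1$ {\em filler buyers}, each with the list $\{z\},\{j\}$.
\end{itemize}
All bundles listed by the $Q$ gadget buyers have value $2\theta$. All items have supply $B$, and all listed bundles have size at most $K^B$. The construction takes polynomial time.

Suppose that a perfect matching exists. Price each grid item at $K^{1-B}$, and all other items at $0$. Then the grid costs $K$ and each slice costs $1$. Give the grid to every large buyer, and $z$ to every blocker. In each gadget, give the fillers their own items and the matching buyers their pairs from the matching. Every item is used exactly $B$ times. The large buyers have utility $0$, which is the best available to them. A blocker has utility $2\theta$, while a slice offers only $\theta$. Each gadget buyer obtains her largest value for free. So the solution is envy-free, and its revenue is $BK$.

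Now suppose that there is no perfect matching, and consider any envy-free solution. Assume for a contradiction that a large buyer receives the whole grid. The proof of Lemma~\ref{lem-grid} applies unchanged, so some blocker has utility at least $\theta$ but receives no slice in her direction. She must receive $z$, and $p_z\le\theta$. Then $\{z\}$ offers positive utility to every gadget buyer, so each of them receives a set that contains one of her listed bundles.

If no buyer of some gadget received $z$, its fillers would use $B-1$ copies of each of its items. Its matching buyers would then hold disjoint listed pairs, and these would form a perfect matching. Hence each of the $B$ gadgets uses a copy of $z$. Together with the blocker, this makes $B+1$ copies, a contradiction.

So the large buyers contribute nothing, and the welfare is at most $B(1+\theta)+2\theta Q=(1+\epsilon)B$.
\end{proof}

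\section{Conclusions}

For arbitrary valuations and limited supply, the best envy-free item prices earn a $1/\Theta(\Delta^{1/B}+\log(n\Delta))$ fraction of the optimal welfare in the worst case, and this fraction can be attained efficiently. Complementarities among $O(\log^B n)$ items therefore cost only a constant factor beyond the logarithmic loss that is already present with unit demand.

Several questions remain. Our algorithm is randomized, and we have not optimized the constant in front of $\Delta^{1/B}$. Theorem~\ref{thm-hard} uses valuations given by lists. For sharp demands with additive values, we do not know whether a linear dependence on $\Delta$ is needed when $\Delta$ is much smaller than $m$. It would also be interesting to replace the bound on the size of the demands by a bound on their degree of complementarity, so that a single theorem would also cover gross substitutes.

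\end{document}
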